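\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\diver}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Positive curvature and circle diffeomorphisms]{Positive curvature, Sobolev metrics, and circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The right-invariant metrics behind the equations of continuum mechanics usually have sectional curvature of both signs, and the known exceptions are isolated examples. We show that on the circle there is a whole interval of exceptions: for $0<s\le 1/2$, the $H^s$-metric on the full diffeomorphism group has sectional curvature bounded below by a positive constant. The proof rests on an exact formula which writes the curvature as a sum of three nonnegative integrals over a half-cylinder. The interval is sharp, since every nonnegatively curved rotation-invariant metric with a doubling symbol lies between $L^2$ and $H^{1/2}$. We thereby determine the sign of the curvature of the Sobolev metrics of every real order, and we do the same for the homogeneous family which contains the Hunter-Saxton sphere.
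\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 58D05, 58B20, 53C21, 35Q35.}

\noindent{\small{\sc Keywords}: Diffeomorphism groups, sectional curvature, fractional Sobolev metrics.}

\section{Introduction}

Since Arnold's work on ideal fluids \cite{A}, many evolution equations have been recognized as geodesic equations of right-invariant metrics. On the group $\Diff(S^1)$ of orientation-preserving diffeomorphisms of the circle they take the form
\begin{equation}\label{EA}
m_t+um_x+2u_xm=0,\qquad m=Au,
\end{equation}
where the operator $A$ defines the metric. The standard choices are $A=(1-\partial_x^2)^s$, which gives the $H^s$-metric on $\Diff(S^1)$, and $A=(-\partial_x^2)^s$, which gives the $\dot H^s$-metric on $\Diff(S^1)/S^1$. These families include the Burgers equation ($H^0$), the Camassa-Holm equation ($H^1$), the Hunter-Saxton equation ($\dot H^1$), and the modified Constantin-Lax-Majda equation ($\dot H^{1/2}$, see \cite{Wu}). The sectional curvature governs the separation of neighboring geodesics, so one would like to know when it has a sign.

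Few such cases are known. The $L^2$-metric on $\Diff(S^1)$ has nonnegative curvature, with many flat planes \cite{MM}. Lenells proved that the $\dot H^1$-metric is that of a round sphere \cite{L1}, and he found a sphere and a complex projective space behind the two-component Hunter-Saxton system \cite{L2}, pointing out how unusual such behavior is. The Weil-Petersson metric on $\Diff(S^1)/PSL_2(\R)$, which has order $3/2$, is negatively curved \cite{TT}. In the other direction, Khesin, Lenells, Misio{\l}ek, and Preston showed that most metrics of order one, including the $H^1$-metric on $\Diff(S^1)$, have curvature of both signs \cite{KLMP}. Bauer, Kolev, and Preston proved the same for the metric $(\int u)^2+\|u\|^2_{\dot H^{1/2}}$, and conjectured that the $\dot H^{1/2}$-metric is positively curved \cite{BKP}. The latter is one of the K\"ahler metrics of Kirillov and Yuriev \cite{KY}. For a general fractional order, neither a square-root map nor a K\"ahler structure is available.

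In this paper we determine the sign of the curvature in both families for every $s\in\R$. The answer is as follows, where $\pm$ means that both signs occur.
\[
\begin{array}{c|cccccc}
 & s<0 & s=0 & 0<s\le\frac12 & s=1 & s=\frac32 & \text{other } s>\frac12\\[2pt]\hline
H^s & \pm & \ge0 & \ge c>0 & \pm & \pm & \pm\\
\dot H^s & \pm & \ge0 & \ge c>0 & \text{constant}>0 & \le0 & \pm
\end{array}
\]
The columns $s=0$ and $s=1$ were known, and the entry for $\dot H^{3/2}$ is a short deduction from \cite{TT}. Our main result is the third column (Theorem \ref{posth}). To our knowledge, it gives the first right-invariant metrics of positive curvature on the full group $\Diff(S^1)$. For comparison, the only connected Lie groups of finite dimension greater than one that carry such a metric are $SU(2)$ and $SO(3)$ \cite{Wa}. The homogeneous endpoint $s=1/2$ of this column is the conjecture of \cite{BKP}.

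We also prove a converse which is not tied to a particular family. If a rotation-invariant metric on $\Diff(S^1)$ has nonnegative curvature, and its symbol satisfies a two-sided doubling condition, then the metric lies between $L^2$ and $H^{1/2}$ (Theorem \ref{obsth}). By \cite{BBHM}, its geodesic distance then vanishes. Michor and Mumford suggested that vanishing distance reflects large positive curvature \cite{MM}; see \cite{Lu} for recent work. For the $H^s$-metrics with $s>0$ the correspondence turns out to be exact: the distance vanishes if and only if every sectional curvature is positive.

Positivity comes from adding a variable. The extension of Caffarelli and Silvestre \cite{CS} exhibits the fractional metric as a quotient of a local, first-order metric on paths of diffeomorphisms. At each point of the path this metric is a relative of the two-component metric of \cite{L2}. After the curvature is lifted, one part of it pairs a nonnegative density with its Green potential, as in the formula of Tromba and Wolpert for the Weil-Petersson metric \cite{T,Wo}. All remaining terms are expressed through one Jacobian determinant, and they add up to two squares.

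Section \ref{prelsec} fixes the notation, and Section \ref{cylsec} describes the extension. The curvature formula is proved in Section \ref{formsec} and the positive lower bound in Section \ref{possec}. Section \ref{obssec} contains the converse and completes the first row of the table. Section \ref{homsec} completes the second row, and Section \ref{consec} collects some remarks.

\section{Preliminaries}\label{prelsec}

\noindent{\bf The metrics.}
Let $S^1=\R/2\pi\Z$, with $dx$ normalized to have total mass one, and write $e_n=e^{inx}$ and $u=\sum u_ne_n$. Vector fields are smooth real functions on $S^1$, with bracket $[u,v]=uv_x-vu_x$. By a {\it doubling symbol} we mean an even function $a:\Z\to[0,\infty)$, positive for $n\ne0$, such that
\begin{equation}\label{doubling}
a(n')\le C_a\,a(n)\qquad\text{whenever } n,n'\ge1 \text{ and } \tfrac12\le n'/n\le2 .
\end{equation}
Then $a$ and $1/a$ grow at most polynomially. We put $Ae_n=a(n)e_n$ and
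\[
\langle u,v\rangle=\int_{S^1}uAv\,dx,\qquad \|u\|^2=\langle u,u\rangle .
\]
If $a(0)>0$, right translation gives a weak Riemannian metric on $\Diff(S^1)$, which is also invariant under left translation by rotations. If $a(0)=0$, it gives an invariant metric on $\Diff(S^1)/S^1$, whose tangent vectors are fields modulo constants. The Sobolev metrics correspond to
\begin{equation}\label{sob}
a(n)=(\mu^2+n^2)^s .
\end{equation}
We speak of the $H^s$-metric for any $\mu>0$; changing $\mu$ amounts to changing the length of the circle. The $\dot H^s$-metric is the case $\mu=0$, with $a(0)=0$.

\medskip
\noindent{\bf Curvature.}
Define $B$ by $2\langle B(u,v),z\rangle=\langle[z,u],v\rangle+\langle[z,v],u\rangle$. Thus $AB(u,u)=um_x+2u_xm$ with $m=Au$, and
\begin{equation}\label{Bpq}
B(e_p,e_q)=\frac{i\,k(p,q)}{2a(p+q)}\,e_{p+q},\qquad k(p,q)=(p+2q)a(p)+(2p+q)a(q),
\end{equation}
where $B(e_p,e_{-p})=0$. Arnold's formula \cite{A}, in the form that also covers homogeneous spaces \cite[Theorem 7.30]{Be}, gives the sectional curvature as
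$\sec(u,v)=S(u,v)/(\|u\|^2\|v\|^2-\langle u,v\rangle^2)$, where
\begin{equation}\label{S}
\begin{split}
S(u,v)={}&\|B(u,v)\|^2-\langle B(u,u),B(v,v)\rangle-\tfrac34\|[u,v]\|^2\\
&-\tfrac12\langle[u,[u,v]],v\rangle-\tfrac12\langle[v,[v,u]],u\rangle .
\end{split}
\end{equation}
This expression is continuous in the $C^\infty$ topology, so it suffices to prove inequalities for trigonometric polynomials. Substitution gives
\begin{equation}\label{cossin}
S(\cos nx,\sin nx)=\frac{n^2}{4}\Bigl(\frac{9a(n)^2}{a(2n)}-2a(n)-3a(0)\Bigr),\qquad n\ge1 .
\end{equation}

\medskip
\noindent{\bf Mixed discriminants.}
Fix $u$ and $v$. For linear forms $\ell_i$ and quadratic forms $Q_i$ on their span, put
\begin{align*}
\{\ell_1,\ell_2\}&=\ell_1(u)\ell_2(v)-\ell_1(v)\ell_2(u),\\
Q_1\wedge Q_2&=\tfrac12\bigl(Q_1(u)Q_2(v)+Q_1(v)Q_2(u)\bigr)-Q_1(u,v)Q_2(u,v),
\end{align*}
where $Q_i(u,v)$ is the polarization. The product $\wedge$ is symmetric and bilinear. For vector-valued forms we sum over the components. We have $\ell_1^2\wedge\ell_2^2=\frac12\{\ell_1,\ell_2\}^2$, and hence
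\begin{equation}\label{mono}
Q_1\wedge Q_2\ge0\qquad\text{if } Q_1\ge0 \text{ and } Q_2\ge0 .
\end{equation}
We will also use the polarized identity and the Pl\"ucker relation:
\begin{gather}
(\ell_1\ell_2)\wedge(\ell_3\ell_4)=\tfrac14\bigl(\{\ell_1,\ell_3\}\{\ell_2,\ell_4\}+\{\ell_1,\ell_4\}\{\ell_2,\ell_3\}\bigr),\label{prod}\\
\{\ell_1,\ell_2\}\{\ell_3,\ell_4\}-\{\ell_1,\ell_3\}\{\ell_2,\ell_4\}+\{\ell_1,\ell_4\}\{\ell_2,\ell_3\}=0 .\label{pl}
\end{gather}

\section{A cylinder}\label{cylsec}

In Sections \ref{cylsec}--\ref{possec} the symbol is (\ref{sob}), with $0<s\le1/2$ and $\mu\ge0$. We represent the metric by a weighted Dirichlet integral on $\Sigma=S^1\times(0,\infty)$. The construction is that of \cite{CS,ST}, except that we divide by a growing solution in order to remove the zeroth-order term.

With $(c)_j=c(c+1)\cdots(c+j-1)$, let
\[
\Phi_\pm(y)=\sum_{j\ge0}\frac{(\mu y/2)^{2j}}{j!\,(1\pm s)_j},\qquad
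\mathcal K(t)=\frac{2^{1-s}}{\Gamma(s)}\,t^sK_s(t),\qquad
c_s=\frac{2^{2s-1}\Gamma(s)}{\Gamma(1-s)} .
\]
For $\mu>0$ we have $\Phi_\pm=\Gamma(1\pm s)(\mu y/2)^{\mp s}I_{\pm s}(\mu y)$. The facts about the Bessel functions $I_{\pm s}$ and $K_s$ used below can be found in \cite{W}. Define
\[
w=c_s\,y^{1-2s}\Phi_-^2,\qquad \beta=w'/w,\qquad \lambda=y\,\Phi_-\Phi_+,\qquad \delta=\lambda'-1 .
\]
In the homogeneous case these are $w=c_sy^{1-2s}$, $\beta=(1-2s)/y$, $\lambda=y$, and $\delta=0$.

\begin{lemma}\label{lamlem}
We have $(\lambda/w)'=2s/w$, that is,
\begin{equation}\label{lam}
\lambda'=2s+\beta\lambda .
\end{equation}
Moreover, $\delta\ge0$ and $\lambda\lambda''\ge\delta^2$. If $\mu>0$, then $\delta>0$ for $y>0$.
\end{lemma}

\begin{proof}
The functions $\Phi_-$ and $y^{2s}\Phi_+$ solve
\begin{equation}\label{bessel}
(y^{1-2s}z')'=\nu^2y^{1-2s}z
\end{equation}
with $\nu=\mu$. Their Wronskian is $2s\,y^{2s-1}$, and this is (\ref{lam}).

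For the inequalities we may assume by scaling that $\mu=1$, the case $\mu=0$ being trivial. The product formula for Bessel functions \cite[\S5.4]{W} gives
\[
\lambda=\sum_{j\ge0}\frac{(1/2)_j\,y^{2j+1}}{j!\,(1+s)_j(1-s)_j}=\sum_{j\ge0}b_jd_j\,y^{2j+1},\qquad
b_j=\frac{4^j}{(2j+1)!},\quad d_j=\prod_{l=1}^j\frac{l^2-1/4}{l^2-s^2}.
\]
Hence $\delta>0$. The coefficient of $y^{2n}$ in $\lambda\lambda''-\lambda'^2$ is
\begin{equation}\label{coef}
\sum_{i+j=n}d_id_j\,b_ib_j\bigl(2(i-j)^2-n-1\bigr).
\end{equation}
For $s=1/2$ all $d_j$ equal $1$, so $\lambda=\frac12\sinh2y$ and $\lambda\lambda''-\lambda'^2=-1$. Thus, for $n\ge1$, the sum (\ref{coef}) vanishes if the factors $d_id_j$ are omitted. For $s\le1/2$ the ratio $d_j/d_{j-1}$ is nondecreasing in $j$, so $d_id_j$ is a nondecreasing function of $|i-j|$ when $i+j=n$. The negative terms of (\ref{coef}) therefore receive the smallest weights, and the sum is nonnegative for $n\ge1$. It follows that $\lambda\lambda''\ge\lambda'^2-1\ge\delta^2$.
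\end{proof}

Put $\nu_n=(\mu^2+n^2)^{1/2}$ and $\theta_n(y)=\mathcal K(\nu_ny)/\Phi_-(y)$. The function $\mathcal K(\nu y)$ solves (\ref{bessel}), and
\[
\mathcal K(t)=1-\frac{\Gamma(1-s)}{\Gamma(1+s)}(t/2)^{2s}+O(t^2),\qquad t\to0,
\]
where the expansion may be differentiated. Consequently,
\[
(w\theta_n')'=n^2w\theta_n,\qquad \theta_n(0)=1,\qquad \lim_{y\to0}w\theta_n'=-a(n).
\]
For a trigonometric polynomial $u$, let
\[
U=\Ext u=\sum u_n\theta_n(y)e^{inx},\qquad f=U_x,\qquad g=U_y,\qquad m=Au .
\]
At each point these are linear forms in $u$. We have $\diver(w\nabla U)=0$, and therefore
\begin{equation}\label{fg}
f_y=g_x,\quad f_x+g_y+\beta g=0,\quad \Delta f=-\beta f_y,\quad \Delta g=-\beta g_y-\beta'g .
\end{equation}
The behavior at the two ends of $\Sigma$ is as follows.

\begin{itemize}
\item[(i)] As $y\to0$, we have $w\asymp y^{1-2s}$, $\lambda\asymp y$, and $\beta=O(1/y)$. The function $U$ and its $x$-derivatives are continuous up to $y=0$, and
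\[
(wg)_y=-wf_x=O(y^{1-2s}),\qquad wg=-m+O(y^{2-2s}).
\]
\item[(ii)] Let $y\to\infty$. If $\mu=0$, then $U$ is bounded and its derivatives decay exponentially. If $\mu>0$, then $w\asymp\lambda\asymp e^{2\mu y}$, their derivatives are $O(e^{2\mu y})$, and $\theta_n$ and its derivatives are $O(e^{-(\mu+\nu_n)y})$.
\end{itemize}

If $Z$ is a sum of extensions and of products of extensions, Green's formula gives
\begin{equation}\label{green}
\int_\Sigma w\,\nabla Z\cdot\nabla U\,dxdy=\langle Z|_{y=0},u\rangle .
\end{equation}

\section{A curvature formula}\label{formsec}

The formula involves the conjugate operator $L=\diver(w^{-1}\nabla\,\cdot\,)$ and the following function on $\Sigma$, which is quadratic in $u$:
\begin{equation}\label{sigma}
\sigma=\lambda(f_x^2+g_x^2)+\bigl(\lambda f_y^2+2\delta ff_y+\lambda''f^2\bigr)+\bigl(\lambda g_y^2+2\delta gg_y+(2+\delta)\beta g^2\bigr).
\end{equation}
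We write $\tau(y)=\int_0^yw$. Note that $L\tau=0$ and that $\tau\to\infty$ as $y\to\infty$.

\begin{lemma}\label{chilem}
Each of the three terms in (\ref{sigma}) is nonnegative. There is a unique bounded function $\chi\in C^\infty(\Sigma)\cap C(\overline\Sigma)$ such that
\[
-L\chi=\sigma,\qquad \chi|_{y=0}=0 .
\]
At each point, $\chi$ is a nonnegative quadratic form in $u$.
\end{lemma}

\begin{proof}
The first claim follows from $\lambda\lambda''\ge\delta^2$ and
\begin{equation}\label{gdisc}
(2+\delta)\beta\lambda=(2+\delta)(\delta+1-2s)\ge\delta^2+2\delta .
\end{equation}
We construct $\chi$ explicitly. Let
\begin{gather*}
E=f^2+g^2,\qquad \rho=E_y-\beta g^2,\qquad Z=\Ext B(u,u),\\
F=(F_1,F_2)=\bigl(Uf_x+\tfrac12f^2-\tfrac32g^2,\ Ug_x+2fg\bigr).
\end{gather*}
By (\ref{fg}), $\diver(wF)=0$ and $\partial_xF_2-\partial_yF_1=\rho$. As $y\to0$, both $wF_2$ and $wZ_y$ tend to $-(um_x+2u_xm)$. Hence the function $\psi=\int_0^yw(Z_x-F_1)\,dy$, which is well defined by (i), satisfies
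\begin{equation}\label{psi}
w(F-\nabla Z)=\nabla^\perp\psi:=(-\psi_y,\psi_x),\qquad L\psi=\rho .
\end{equation}

Next let $h=\frac12w\lambda E$. For any function $H$ we have $L(wH)=\Delta H+\beta H_y+\beta'H$, and (\ref{fg}) gives
$\frac12(\Delta E+\beta E_y)=|\nabla f|^2+|\nabla g|^2-\beta'g^2$. Since $(\beta\lambda)'=\lambda''$, we find
\begin{equation}\label{Lh}
Lh=\lambda\bigl(|\nabla f|^2+|\nabla g|^2-\beta'g^2\bigr)+\lambda'E_y+\lambda''E=\sigma+\rho .
\end{equation}
So $\chi=\psi-h$ is quadratic in $u$ and solves $-L\chi=\sigma$.

By (ii), the functions $\psi,\psi_y,h,h_y$ are bounded for $y\ge1$. By (i), with $r=\int_0^yw^{-1}=\lambda/(2sw)\asymp y^{2s}$,
\begin{equation}\label{exp}
\psi=\tfrac32\,r\,m^2+O(y^{2-2s}),\qquad h=s\,r\,m^2+O(y^{2-2s}),\qquad y\to0,
\end{equation}
and the $y$-derivatives of the errors are $O(y^{1-2s})$. In particular $\chi$ vanishes at $y=0$. For every $\epsilon>0$, the supersolution $\chi+\epsilon\tau$ vanishes at $y=0$ and is positive for large $y$. By the minimum principle it is nonnegative, so $\chi\ge0$. The same argument gives uniqueness.
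\end{proof}

\begin{theorem}\label{formth}
Let $0<s\le1/2$ and $\mu\ge0$. Let $u,v$ be trigonometric polynomials with extensions $U,V$, and put
\[
J=U_xV_y-U_yV_x,\qquad R=UV_x-VU_x-\Ext[u,v].
\]
Then
\begin{equation}\label{main}
S(u,v)=\int_\Sigma\sigma\wedge\chi+\frac34\int_\Sigma w\,|\nabla(R+\lambda J)|^2+\Bigl(\frac32-s\Bigr)\int_\Sigma w\,\delta\,J^2 ,
\end{equation}
and all three integrands are nonnegative.
\end{theorem}

\begin{proof}
The last assertion follows from (\ref{mono}) and Lemmas \ref{lamlem} and \ref{chilem}. We write $G_1\simeq G_2$ if the integral of $G_1-G_2$ over $S^1\times(\epsilon,T)$ tends to zero as $\epsilon\to0$ and $T\to\infty$. Brackets of functions on $\Sigma$ are taken in the variable $x$. Let $X=[U,V]$, so that $X=\{U,f\}$ and $J=\{f,g\}$.

\smallskip\noindent{\bf Step 1. Lifting to the cylinder.}
Since $R$ vanishes at $y=0$, (\ref{green}) gives $\int w|\nabla X|^2=\|[u,v]\|^2+\int w|\nabla R|^2$. Applying (\ref{green}) to the other terms of (\ref{S}) as well, we obtain
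\begin{equation}\label{step1}
S(u,v)=\int_\Sigma w\Bigl(-\nabla Z\wedge\nabla Z-\tfrac34|\nabla X|^2-\tfrac12M+\tfrac34|\nabla R|^2\Bigr),
\end{equation}
where $M=\nabla[U,X]\cdot\nabla V-\nabla[V,X]\cdot\nabla U$.

\smallskip\noindent{\bf Step 2. The nonlocal term.}
By (\ref{psi}) and an integration by parts,
\[
-w\nabla Z\wedge\nabla Z=-wF\wedge F+\nabla^\perp\psi\wedge(F+\nabla Z)\simeq-wF\wedge F-\psi\wedge\rho .
\]
We insert $\psi=\chi+h$. By (\ref{Lh}),
\[
-\chi\wedge\rho=\chi\wedge\sigma-\chi\wedge Lh\simeq\chi\wedge\sigma+h\wedge\sigma .
\]
Therefore
\begin{equation}\label{step2}
-w\nabla Z\wedge\nabla Z\simeq-wF\wedge F+\sigma\wedge\chi+h\wedge(\sigma-\rho).
\end{equation}
The boundary terms in the two integrations by parts are
\[
\psi\wedge(F_1+Z_x)\qquad\text{and}\qquad w^{-1}(h_y\wedge\chi-h\wedge\chi_y).
\]
They tend to zero as $y\to\infty$ by (ii). As $y\to0$, we use (\ref{exp}) together with $F_1+Z_x=-\frac32w^{-2}m^2+O(1)$. The leading terms drop out because $m^2\wedge m^2=0$, and what remains is $O(y^{2s})$.

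\smallskip\noindent{\bf Step 3. The terms at a fixed height.}
We claim that, for each $y>0$,
\begin{equation}\label{step3}
\int_{S^1}\Bigl(-F\wedge F-\tfrac34|\nabla X|^2-\tfrac12M\Bigr)dx=-\frac32\int_{S^1}J^2dx .
\end{equation}
Let $Y=\{U,g\}$ and $W=\{U,g_x\}$. Then $X_x=\{U,f_x\}$, $X_y=W-J$, and $Y_x=W+J$. By (\ref{prod}),
\begin{align*}
-F_1\wedge F_1&=\tfrac14X_x^2+\tfrac12X\{f,f_x\}+\tfrac32Y\{f_x,g\}+\tfrac34J^2,\\
-F_2\wedge F_2&=\tfrac14W^2+J^2+X\{g,g_x\}+Y\{f,g_x\}.
\end{align*}
Writing $\equiv$ for equality modulo $x$-derivatives, we also have
\begin{align*}
M&=XX_{xx}+X\{f,f_x\}+YX_{xy}-JX_y+X\{g,g_x\}\\
&\equiv-X_x^2+X\{f,f_x\}+X\{g,g_x\}-(W+2J)(W-J).
\end{align*}
Modulo $x$-derivatives, the integrand on the left of (\ref{step3}) is thus
\[
2WJ+\tfrac32Y\{f_x,g\}+Y\{f,g_x\}+\tfrac12X\{g,g_x\}.
\]
Relation (\ref{pl}) for $U,f,g,g_x$ reads $X\{g,g_x\}=Y\{f,g_x\}-WJ$. The last display therefore equals $\frac32(WJ+YJ_x)\equiv\frac32(W-Y_x)J=-\frac32J^2$.

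\smallskip\noindent{\bf Step 4. Reduction to the Jacobian.}
We have
\[
\sigma-\rho=\lambda(|\nabla f|^2+|\nabla g|^2)+(\delta-1)E_y+\lambda''f^2+(3+\delta)\beta g^2 .
\]
Put $t=J^2$. Then $E\wedge f^2=E\wedge g^2=t/2$ and $E\wedge E_y=t_y/2$. Moreover, $E\wedge(|\nabla f|^2+|\nabla g|^2)=\Xi/2$, where, by (\ref{pl}) for $f,g,f_i,g_i$,
\begin{align*}
\Xi&=\sum_{i=x,y}\bigl(\{f,f_i\}^2+\{g,g_i\}^2+\{f,g_i\}^2+\{f_i,g\}^2\bigr)\\
&=\sum_{i=x,y}\Bigl(\bigl(\{f,f_i\}+\{g,g_i\}\bigr)^2+J_i^2-2J\{f_i,g_i\}\Bigr).
\end{align*}
Equations (\ref{fg}) imply
\begin{gather}
\{f,f_x\}+\{g,g_x\}=-J_y-\beta J,\qquad \{f,f_y\}+\{g,g_y\}=J_x,\label{Jid}\\
2\sum_{i=x,y}\{f_i,g_i\}=\Delta J+\beta J_y+\beta'J .\notag
\end{gather}
Hence $\Xi=3|\nabla J|^2-\frac12\Delta t+\frac12\beta t_y+(\beta^2-\beta')t$, and
\[
4h\wedge(\sigma-\rho)=w\Bigl(\lambda^2\Xi+\lambda(\delta-1)t_y+\lambda\bigl(\lambda''+(3+\delta)\beta\bigr)t\Bigr).
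\]
We now substitute
\[
\lambda^2|\nabla J|^2=|\nabla(\lambda J)|^2-\lambda\lambda't_y-\lambda'^2t,\qquad
-w\lambda^2\Delta t\simeq w(2\lambda\lambda'+\beta\lambda^2)t_y .
\]
Using $\beta\lambda=\lambda'-2s$ and $\lambda''-\lambda\beta'=\beta\lambda'$, we get
\[
4h\wedge(\sigma-\rho)\simeq w\Bigl(3|\nabla(\lambda J)|^2-(2+2s)\lambda t_y+\bigl((2-8s)\lambda'+4s^2-4s\bigr)t\Bigr).
\]
Since $-w\lambda t_y\simeq(2\lambda'-2s)wt$, it follows that
\begin{equation}\label{step4}
h\wedge(\sigma-\rho)\simeq\tfrac34w|\nabla(\lambda J)|^2+\bigl((\tfrac32-s)\lambda'-2s\bigr)wJ^2 .
\end{equation}

\smallskip\noindent{\bf Step 5. Completing the square.}
Both $U$ and $f$ are annihilated by $\diver(w\nabla\,\cdot\,)$. Hence, by (\ref{Jid}),
\[
\diver(w\nabla R)=2w\bigl(\{f,f_x\}+\{g,g_x\}\bigr)=-2(wJ)_y .
\]
Lemma \ref{lamlem} now gives
\[
w\nabla R\cdot\nabla(\lambda J)\simeq\frac\lambda w\,\partial_y(wJ)^2\simeq-2s\,wJ^2,
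\]
so that
\begin{equation}\label{step5}
\tfrac34w\bigl(|\nabla R|^2+|\nabla(\lambda J)|^2\bigr)\simeq\tfrac34w|\nabla(R+\lambda J)|^2+3s\,wJ^2 .
\end{equation}
The boundary terms in Steps 4 and 5 are constant multiples of $w\lambda^2JJ_y$, $w\lambda J^2$, and $w\lambda JR_y$. They decay exponentially as $y\to\infty$ by (ii). As $y\to0$ they are $O(y^{2s})$, because $J$, $yJ_y$, and $R_y$ are $O(y^{2s-1})$.

Finally, we insert (\ref{step2}), (\ref{step3}), (\ref{step4}), and (\ref{step5}) into (\ref{step1}). The total coefficient of $wJ^2$ is
\[
-\tfrac32+(\tfrac32-s)\lambda'-2s+3s=(\tfrac32-s)\delta .
\]
This proves (\ref{main}) as a limit of integrals over $S^1\times(\epsilon,T)$. Since the integrands are nonnegative, each of the three integrals converges.
\end{proof}

\begin{remark}
1. As an example, let $s=1/2$, $\mu=0$, $u=\cos x$, and $v=\sin x$. In this basis $\sigma$ and $\chi$ are the identity matrix multiplied by $2ye^{-2y}$ and $\frac12(1-(1+y)e^{-2y})$, respectively, and $R+\lambda J=(1+y)e^{-2y}-1$. The terms in (\ref{main}) are $\frac5{32}$, $\frac{15}{32}$, and $0$. Their sum $\frac58$ agrees with (\ref{cossin}).

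2. Step 1 is O'Neill's formula \cite{O} for the map which sends a path $\varphi(\cdot,y)$ of diffeomorphisms to its initial point. At each height, the metric on paths is $\int(U_x^2+g^2)dx$. This is the two-component expression of \cite{L2}, except that the second component $g$ transforms as a vector field instead of a function. In the variables $\varrho=2\sqrt{\varphi_x}$ and $\vartheta=\varphi_y/\varphi_x$, it is the $L^2$-metric on maps into the surface $d\varrho^2+(\varrho/2)^6d\vartheta^2$, which replaces the complex plane of \cite{L2}. The number $-3/2$ in (\ref{step3}) is the curvature of this surface at $\varrho=2$.
\end{remark}

\section{Positive curvature}\label{possec}

Theorem \ref{formth} shows that the curvature is nonnegative. Its first term alone gives a uniform bound.

\begin{theorem}\label{posth}
Let $0<s\le1/2$. For the $H^s$-metric on $\Diff(S^1)$ and for the $\dot H^s$-metric on $\Diff(S^1)/S^1$, there is a constant $c=c(s,\mu)>0$ such that every sectional curvature is at least $c$.
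\end{theorem}

\begin{proof}
For a trigonometric polynomial $u$, let
\[
Q(u)=\int_{S^1\times(0,1)}\tau\,\sigma(u)\,dxdy .
\]
We will show that there are $c_1,c_2>0$, independent of $u$, such that
\begin{equation}\label{two}
\chi(u)\ge c_1\,\tau\,Q(u)\ \text{ on } S^1\times(0,1),\qquad Q(u)\ge c_2\|u\|^2 .
\end{equation}

Let $\bar\chi$ and $\bar\sigma$ denote the means over $S^1$, so that $-(\bar\chi'/w)'=\bar\sigma$. As a function of $\tau\in[0,\infty)$, $\bar\chi$ is concave and nonnegative, and hence nondecreasing. Concavity also gives $\bar\chi-\tau\,d\bar\chi/d\tau\ge0$. Therefore
\[
\int_\epsilon^1\tau\bar\sigma\,dy=\Bigl[\bar\chi-\tau\frac{d\bar\chi}{d\tau}\Bigr]_{y=\epsilon}^{y=1}\le\bar\chi|_{y=1} .
\]
Thus $Q(u)$ is finite, and $\bar\chi\ge Q(u)$ for $y\ge1$.

The function $\chi$ is a nonnegative supersolution of $L$, which is uniformly elliptic on $S^1\times[\frac12,3]$. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along a chain of discs, gives
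\[
\min_{y=1}\chi\ge c_0\int_{S^1\times[1,2]}\chi\ge c_0\,Q(u),
\]
with $c_0>0$ depending only on $w$. Comparing $\chi$ with a multiple of $\tau$ on $S^1\times(0,1)$, we obtain the first inequality in (\ref{two}).

The form $Q$ is invariant under rotations, so $Q(u)=\sum Q_n|u_n|^2$. For $n\ne0$, the function $\theta_n$ is bounded below on $(0,1/|n|)$ by a positive constant independent of $n$. Since $\sigma\ge\lambda f_x^2$ and $\tau\lambda\asymp y^{3-2s}$ on $(0,1)$,
\[
Q_n\ge n^4\int_0^{1/|n|}\tau\lambda\,\theta_n^2\,dy\ge c_3|n|^{2s}.
\]
If $\mu=0$, nothing more is needed. If $\mu>0$, then (\ref{gdisc}) gives $\sigma(1)\ge2\delta\,\theta_0'^2/\lambda>0$, so $Q_0>0$. This proves (\ref{two}).

Both estimates in (\ref{two}) are inequalities between quadratic forms. By Theorem \ref{formth} and (\ref{mono}),
\[
S(u,v)\ge\int_{S^1\times(0,1)}\sigma\wedge\chi\ge c_1\,Q\wedge Q\ge c_1c_2^2\bigl(\|u\|^2\|v\|^2-\langle u,v\rangle^2\bigr).
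\]
By continuity, the resulting inequality holds for all smooth $u$ and $v$.
\end{proof}

\section{An obstruction}\label{obssec}

We return to general symbols and first rewrite (\ref{S}). Define $D_uv$ and $K_uv$ by
\[
\langle D_uv,z\rangle=\langle[u,v],z\rangle+\langle v,[u,z]\rangle,\qquad
\langle K_uv,z\rangle=\langle u,[v,z]\rangle .
\]
Explicitly,
\begin{equation}\label{DK}
\begin{split}
D_{e_p}e_n&=-i\,\frac{(n+2p)a(n)-(n-p)a(n+p)}{a(n+p)}\,e_{n+p},\\
K_{e_p}e_n&=-i\,\frac{(2n+p)a(p)}{a(n+p)}\,e_{n+p}.
\end{split}
\end{equation}
When $a(0)=0$, we use these operators only where $n+p\ne0$. Since $2B(u,v)=[u,v]-D_uv-K_uv$, expanding (\ref{S}) gives
\begin{equation}\label{S2}
S(u,v)=\tfrac14\|D_uv+K_uv\|^2-\langle D_uv,[u,v]\rangle-\langle[B(u,u),v],v\rangle .
\end{equation}

The next theorem assumes no smoothness of the symbol. As in the treatment of the $H^1$-metric in \cite{KLMP}, the test fields are trigonometric polynomials with an adjustable constant term.

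\begin{theorem}\label{obsth}
Let $a$ be a doubling symbol with $a(0)>0$. The associated metric on $\Diff(S^1)$ has planes of positive curvature. If it has no plane of negative curvature, then there are constants $c,C>0$ such that
\[
c\le a(n)\le C(1+|n|),\qquad n\in\Z .
\]
\end{theorem}

\begin{proof}
Write $a_n=a(n)$. We have $D_1=0$ and $K_1v=-2a_0A^{-1}v_x$, so $S(1,v)=a_0^2\|A^{-1}v_x\|^2$. This is positive for nonconstant $v$.

Assume now that $S\ge0$. By (\ref{cossin}),
\begin{equation}\label{dyad}
a_{2n}\le\tfrac92a_n,\qquad a_0a_{2n}\le3a_n^2 .
\end{equation}
The second inequality and (\ref{doubling}) give $a_n\ge a_0/(3C_a)$, which is the lower bound.

For the upper bound, fix $N\ge3$ and put $\epsilon=N/a_N$. We must bound $\epsilon$ from below, so we may assume that it is small. We will show that $a$ then grows almost cubically on $[2N,4N]$, contradicting (\ref{dyad}). All indices below lie in $[N-1,5N+2]$, where $a_n\asymp a_N$, and all constants are independent of $N$. Let
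\[
k_n=(n+2)a_n-(n-1)a_{n+1},\qquad S_n=S(\cos x,\cos nx).
\]
Formulas (\ref{DK}) and (\ref{S2}) yield
\begin{equation}\label{Sn}
\begin{split}
8S_n={}&\frac{(k_n+(2n+1)a_1)^2}{4a_{n+1}}+\frac{(k_{n-1}-(2n-1)a_1)^2}{4a_{n-1}}\\
&+(n-1)k_n-(n+1)k_{n-1}.
\end{split}
\end{equation}

Take $z=\cos x$, $v=\cos nx+\cos(n+1)x$, and $u=z+t/a_0$ with $t\in\R$. Then
\[
B(u,u)=B(z,z)+t(1/a_0+2/a_1)z_x .
\]
Rotation invariance gives $\langle D_zv,v_x\rangle=-\langle[z_x,v],v\rangle=-k_n/4$, and rotation by $\pi$ shows that $S(z,v)=S_n+S_{n+1}$. Hence (\ref{S2}) becomes
\begin{gather*}
S(u,v)=t^2\|A^{-1}v_x\|^2-t\,T_n+S_n+S_{n+1},\\
T_n=\frac{k_n}{2a_1}+\int_{S^1}v_x\,(D_zv+K_zv)\,dx .
\end{gather*}
Only the matrix elements between the frequencies $n$ and $n+1$ enter the last integral, so it is $O(\epsilon(|k_n|+N))$. Also $\|A^{-1}v_x\|^2\le C\epsilon^2a_N$. The discriminant in $t$ is nonpositive, and for small $\epsilon$ we conclude that
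\begin{equation}\label{kn}
k_n^2\le C\epsilon^2\bigl(a_N(S_n+S_{n+1})+a_N^2\bigr).
\end{equation}

Choose $\eta_n\in[0,1]$ equal to $1$ on $[2N,4N]$, equal to $0$ outside $(N,5N)$, and with $|\eta_{n+1}-\eta_n|\le1/N$. Put $\omega_n=\eta_n^2+\eta_{n-1}^2$ and $\Lambda=\sum\eta_n^2k_n^2$. Then
\[
\omega_n+\omega_{n+1}\le C(\eta_n^2+N^{-2}),\qquad |(n-1)\omega_n-(n+2)\omega_{n+1}|\le C(\eta_n+N^{-1}).
\]
We sum (\ref{Sn}) by parts and use the trivial bound $|k_n|\le CNa_N$ in the terms containing $N^{-2}$ or $N^{-1}$. This gives
\begin{align*}
\sum\eta_n^2(S_n+S_{n+1})=\sum\omega_nS_n&\le C\Bigl(\frac\Lambda{a_N}+\sum\eta_n|k_n|+Na_N\Bigr)\\
&\le C'\Bigl(\frac\Lambda{a_N}+Na_N\Bigr).
\end{align*}
By (\ref{kn}), $\Lambda\le C\epsilon^2(\Lambda+Na_N^2)$. For small $\epsilon$ we get $\Lambda\le C\epsilon^2Na_N^2$, and so $\sum_{n=2N}^{4N}|k_n|\le C\epsilon Na_N$.

Finally, the numbers $\xi_n=a_n/(n^3-n)$ satisfy
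\[
\xi_n-\xi_{n+1}=\frac{k_n}{(n-1)n(n+1)(n+2)} .
\]
Thus $\xi_{2N}-\xi_{4N}\le C\epsilon\,\xi_{2N}$. But (\ref{dyad}) implies $\xi_{4N}\le\frac9{16}\xi_{2N}$. Hence $\epsilon\ge7/(16C)$.
\end{proof}

Combining Theorems \ref{posth} and \ref{obsth}, and letting $s\to0$ for the case $s=0$, we obtain the first row of the table.

\begin{corollary}\label{Hscor}
The sectional curvature of the $H^s$-metric on $\Diff(S^1)$ is bounded below by a positive constant if $0<s\le1/2$. It is nonnegative if $s=0$, and it takes both signs for every other real $s$.
\end{corollary}

For $s\ge0$, the geodesic distance of the $H^s$-metric on $\Diff(S^1)$ vanishes identically if and only if $s\le1/2$ \cite{BBHM}. Vanishing passes to every weaker metric, which gives the following.

\begin{corollary}
A metric on $\Diff(S^1)$ with a doubling symbol has curvature of both signs unless its geodesic distance vanishes identically. For $s>0$, the $H^s$-metric has vanishing geodesic distance if and only if it is positively curved.
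\end{corollary}

\section{The homogeneous metrics}\label{homsec}

On $\Diff(S^1)/S^1$ the constant fields are not available, and the Hunter-Saxton sphere shows that Theorem \ref{obsth} cannot hold there. Instead we test the curvature against wave packets. In this section $a(n)=|n|^{2s}$ for $n\ne0$, and $\gamma=\frac32-s$.

\begin{lemma}\label{packet}
Let $s>1/2$, let $u$ be a trigonometric polynomial, and put
\[
\Omega_u=\gamma\bigl(B(u,u)_x-uu_{xx}-\gamma u_x^2\bigr).
\]
If $\Omega_u$ is positive (negative) at some point, then $S(u,v)$ is positive (negative) for some $v$.
\end{lemma}

\begin{proof}
Let $v=2\operatorname{Re}(e^{iNx}z)$, where $z$ is a fixed trigonometric polynomial and $N\to\infty$. By (\ref{DK}), the matrix elements of $K_u$ at frequencies $n$ near $\pm N$ are $O(N^{1-2s})$, which tends to zero. The operator $D_u$ is multiplication by $-2\gamma u_x$ plus a remainder. The matrix elements of the remainder are $O(N^{-1})$, and their differences in $n$ are $O(N^{-2})$. Up to errors of norm $o(N^s)$, we therefore have
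\[
D_uv+K_uv=-2\gamma u_xv,\qquad D_u[u,v]-[u,D_uv]=2\gamma uu_{xx}v .
\]
The definition of $D_u$ gives
\[
2\langle D_uv,[u,v]\rangle=\|D_uv\|^2+\langle v,D_u[u,v]-[u,D_uv]\rangle ,
\]
and $2\langle[b,v],v\rangle=\langle D_bv,v\rangle$ for $b=B(u,u)$. Inserting this into (\ref{S2}), we find
\[
N^{-2s}S(u,v)\to2\int_{S^1}\Omega_u|z|^2dx .
\]
It remains to take for $|z|^2$ a Fej\'er kernel centered at the given point.
\end{proof}

By (\ref{Bpq}), we have $\Omega_u=\frac\gamma2\sum_{p,q}G(p,q)u_pu_qe_{p+q}$, where
\[
G(p,q)=p^2+q^2+2\gamma pq-\zeta(p+q)\,k(p,q),\qquad \zeta(x)=\operatorname{sgn}(x)|x|^{1-2s},\quad\zeta(0)=0 .
\]

\begin{theorem}\label{homth}
The $\dot H^s$-metric on $\Diff(S^1)/S^1$ has nonnegative sectional curvature if and only if $0\le s\le1/2$ or $s=1$. It has nonpositive sectional curvature if and only if $s=3/2$.
\end{theorem}

\begin{proof}
By (\ref{cossin}), there are planes of positive curvature whenever $s\le1$. The range $0<s\le1/2$ is covered by Theorem \ref{posth}, and $s=0$ follows by taking a limit. For $s=1$ the curvature is a positive constant \cite{L1}. Four cases remain.

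\smallskip\noindent{\bf The case $s<0$.}
Let $u=\cos Nx$ and $v=\cos(N+1)x$. The coefficient of $\sin x$ in $[u,v]$ is $-(N+\frac12)$, so $\|[u,v]\|^2\ge N^2/2$. Since $k(N+1,-N)=O(N^{2s})$, all other terms of (\ref{S}) are $O(N^{2+2s})$. Thus $S(u,v)<0$ for large $N$.

\smallskip\noindent{\bf The case $1/2<s<1$.}
The function $G$ is continuous on $\R^2$, symmetric, even, and homogeneous of degree two. We have
\[
G(1,t)=P(t)+t^2P(1/t)-2\gamma t,\qquad P(t)=1+2\gamma t-(1+2t)\zeta(1+t).
\]
Near $t=0$, $P(t)=O(t^2)$ and $G(1,t)=O(|t|^{2s})$. Since $G(1,t)=t^2G(1,1/t)$, the integral $I=\int_\R G(1,t)t^{-2}dt$ converges absolutely. We claim that $I<0$.

For $c>0$, let $H(c)=\mathrm{p.v.}\int_\R\zeta(c+t)\,dt/t$. Then $H(c)=c^{1-2s}H(1)$, and
\[
H(1)=2\,\mathrm{p.v.}\!\int_0^\infty\frac{x^{2-2s}}{x^2-1}\,dx=2\int_1^\infty\frac{x^{2-2s}-x^{2s-2}}{x^2-1}\,dx>0 .
\]
The usual formula for the derivative of a Hilbert transform gives
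\[
H'(1)=\mathrm{p.v.}\!\int_\R\frac{\zeta(1+t)-1}{t^2}\,dt .
\]
We compute $I$ over the sets $1/T<|t|<T$, which are invariant under $t\mapsto-t$ and $t\mapsto1/t$. The odd terms drop out, and
\[
I=2\,\mathrm{p.v.}\!\int_\R\frac{1-(1+2t)\zeta(1+t)}{t^2}\,dt=-2H'(1)-4H(1)=-4\gamma H(1)<0 .
\]

Now let $u_p=p^{-2}$ for $N\le|p|\le TN$ and $u_p=0$ otherwise. As $N\to\infty$, the Riemann sum $\frac2\gamma\Omega_u(0)$ converges to
\[
\iint_{1\le|p|,|q|\le T}\frac{G(p,q)}{p^2q^2}\,dp\,dq=2\int_\R\frac{G(1,t)}{t^2}\bigl(\log T-\bigl|\log|t|\bigr|\bigr)_+\,dt .
\]
This is $(2I+o(1))\log T$ as $T\to\infty$. Hence $\Omega_u(0)<0$ for suitable $T$ and $N$, and Lemma \ref{packet} provides a plane of negative curvature.

\smallskip\noindent{\bf The case $s>1$, $s\ne3/2$.}
Let $u=\cos Nx+\cos(N+1)x$. We have $k(N+1,-N)=(2\gamma+o(1))N^{2s}$, while the terms of $\Omega_u$ with $p+q\ne\pm1$ are $O(N^2)$. Thus
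\[
\Omega_u=-\gamma^2N^{2s}(\cos x+o(1)),
\]
and Lemma \ref{packet} gives curvature of both signs.

\smallskip\noindent{\bf The case $s=3/2$.}
The Weil-Petersson metric on $\Diff(S^1)/PSL_2(\R)$ is, up to a factor, the invariant metric with symbol $|n|^3-|n|$ \cite{NV}. Its sectional curvature is negative \cite[Theorem 7.14]{TT}, so the corresponding expression (\ref{S}), which we denote by $S_{WP}$, is nonpositive. Let $u,v$ be trigonometric polynomials of mean zero and let $j\ge2$. Then $j^{-5}S_{WP}(u(j\,\cdot),v(j\,\cdot))$ is the expression (\ref{S}) for $u$, $v$, and the symbol $|n|^3-j^{-2}|n|$. Letting $j\to\infty$, we obtain $S(u,v)\le0$.
\end{proof}

\section{Conclusions and remarks}\label{consec}

The Sobolev metrics of one sign on the circle fall into two kinds. The Hunter-Saxton sphere and the metric of order $3/2$ are isolated in the homogeneous family, and their inhomogeneous counterparts have curvature of both signs. The Burgers metric, by contrast, is the endpoint of an interval of uniformly positively curved metrics, which is present in both families and ends where the geodesic distance becomes nondegenerate.

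Since Theorem \ref{posth} holds for every $\mu$, it applies to circles of arbitrary length. For compactly supported fields on a circle whose length tends to infinity, the terms of (\ref{S}) are Riemann sums for the corresponding terms on the line. Hence the $H^s$-metric on the group of compactly supported diffeomorphisms of $\R$ has nonnegative curvature for $0\le s\le1/2$.

Theorems \ref{posth} and \ref{obsth} show that $H^s(S^1)$ has an equivalent rotation-invariant inner product of nonnegative curvature exactly when $0\le s\le1/2$. Within this range the sign still depends on the inner product. For instance, (\ref{cossin}) is negative at $n=1$ for the symbol of \cite{BKP}, which has $a(0)=1$ and $a(n)=|n|$ otherwise. We do not know a description of all symbols with nonnegative curvature, nor the best constant in Theorem \ref{posth}.

\end{document}
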